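\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm{(\arabic{enumi})}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newenvironment{pf}[1][Proof]
{\par\smallskip\noindent{\bf #1.}\ }{\hfill\qed\par\smallskip}

\begin{document}
\title[Lagrangian submanifolds with $3$-torsion first homology]
{Dimension and topology of Lagrangian submanifolds of ${\mathbb C}P^n$
with $3$-torsion first homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
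We prove that $\CP^n$ contains a spin Lagrangian submanifold $L$ with
$3H_1(L;\Z)=0$ if and only if $n=8$, $14$ or $26$. Every such $L$ has the
fundamental group and the rational cohomology ring of $SU(3)/\Z_3$,
$SU(6)/(Sp(3)\Z_6)$ or $E_6/(F_4\Z_3)$, respectively. As a consequence,
Iriyeh's homological rigidity theorem for $n=5,8,26$ extends to all $n$, and
its conclusion becomes stronger in each of these three dimensions. The proof
rests on a congruence modulo three for the holomorphic discs of minimal Maslov
number.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(\CP^n,\omega_{\rm FS})$ be the complex projective space with the
Fubini--Study form, normalized so that a line has area $\pi$. By a Lagrangian
submanifold we mean a closed, connected, embedded $n$-dimensional submanifold
$L$ on which $\omega_{\rm FS}$ vanishes. It is {\it monotone} if area and
Maslov number are positively proportional on $\pi_2(\CP^n,L)$. The least
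positive Maslov number of a disc is the {\it minimal Maslov number} $N_L$.
We write $\widetilde L$ for the universal cover and $\Z_\ell$ for $\Z/\ell\Z$.
Spin manifolds are understood to be orientable.

The number $N_L$ divides $2(n+1)$, and it is at most $n+1$ when $L$ is monotone
(see \cite{Seidel}, \cite{Biran}). Its two largest possible values are
therefore $n+1$ and $2(n+1)/3$. The first is attained by $\R P^n$. The second
is attained by the Clifford torus in $\CP^2$ and by four homogeneous Lagrangian
submanifolds $L_n\subset\CP^n$ with fundamental group $\Z_3$ (see \cite{AO},
\cite{Iriyeh}):
$$
L_5=\frac{SU(3)}{SO(3)\Z_3},\quad L_8=\frac{SU(3)}{\Z_3},\quad
L_{14}=\frac{SU(6)}{Sp(3)\Z_6},\quad L_{26}=\frac{E_6}{F_4\Z_3}.
$$
The last three are spin. Our aim is to show that spin examples exist in no
further dimension, and to determine much of their topology.

\subsection{Rigidity of Lagrangian submanifolds whose $H_1$ is $3$-torsion}

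We first recall the closest earlier results. For the largest value of $N_L$,
the work of Seidel \cite{Seidel}, Biran \cite{Biran}, Biran--Cornea \cite{BC07}
and Damian \cite{Damian} led to the following theorem.

\begin{thm}[Konstantinov--Smith \cite{KS}, Theorem 1] \label{thm:KS}
A monotone Lagrangian submanifold $L\subset\CP^n$, $n\geq2$, with $N_L=n+1$ has
fundamental group $\Z_2$, and $\widetilde L$ is homeomorphic to $S^n$.
\end{thm}

The study of the next value was begun by Iriyeh.

\begin{thm}[Iriyeh \cite{Iriyeh}, Theorem 6 and Lemma 17] \label{thm:Iriyeh}
Suppose that a Lagrangian submanifold $L\subset\CP^n$ satisfies
$3H_1(L;\Z)=0$. Then $n\geq5$, $3\mid n+1$, and $L$ is orientable and monotone
with $N_L=2(n+1)/3$. There is an isomorphism
$H^*(L;\Z_2)\cong H^*(L_n;\Z_2)$
\begin{enumerate}
\item of graded vector spaces, if $n=5$;
\item of graded algebras, if $n=8$;
\item of graded algebras, if $n=26$ and $H^i(L;\Z_2)=0$ for $i=2,3,4$.
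\end{enumerate}
\end{thm}

Iriyeh also proved that $\chi(L)=0$. Later, Konstantinov and Smith \cite{KS}
showed, under an assumption which holds for spin manifolds, that the Floer
cohomology of such an $L$ is $3$-torsion. The Floer cohomology of $L_8$ was
computed further in \cite{EL} and \cite{Smith}. To our knowledge, no further
restriction on $n$ has been found, and the fundamental group has not been
determined in any dimension. Our main result is as follows.

\begin{thm} \label{thm:main}
Let $L\subset\CP^n$ be a spin Lagrangian submanifold with $3H_1(L;\Z)=0$. Then
$$
n\in\{8,14,26\}.
$$
Moreover, the following hold.
\begin{enumerate}
\item $\pi_1(L)\cong\Z_3$.
\item There are isomorphisms of graded algebras
$$
H^*(L;\Q)\cong H^*(L_n;\Q),\qquad
H^*(\widetilde L;\Z_3)\cong H^*(\widetilde L_n;\Z_3).
$$
\item If $\ell\neq3$ is a prime and $H^i(L;\Z_\ell)=0$ for
$2\leq i\leq(n+1)/6$, then $H^*(L;\Z_\ell)\cong H^*(L_n;\Z_\ell)$ as graded
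algebras.
\end{enumerate}
\end{thm}

The examples $L_n$ show that the list of dimensions is sharp. The spin
condition is automatic in cases (2) and (3) of Theorem \ref{thm:Iriyeh}, since
there $H^2(L;\Z_2)=0$. In the next statement no spin condition is imposed.

\begin{cor} \label{cor:main}
Let $L\subset\CP^n$ be a Lagrangian submanifold with $3H_1(L;\Z)=0$.
\begin{enumerate}
\item If $H^i(L;\Z_2)=0$ for $2\leq i\leq(n+1)/6$, then $n\in\{5,8,14,26\}$
and $H^*(L;\Z_2)\cong H^*(L_n;\Z_2)$ as graded algebras.
\item If $n=5$, then $w_2(L)\neq0$.
\item If $n=8$, then $\pi_1(L)\cong\Z_3$ and
$H^*(\widetilde L;\Z)\cong H^*(SU(3);\Z)$ as graded rings.
\end{enumerate}
\end{cor}

\begin{rem} \rm
The hypothesis in (1) is empty for $n=5,8$, and for $n=26$ it is that of
Theorem \ref{thm:Iriyeh}\,(3). Thus (1) extends Iriyeh's three statements to
every $n$.
\end{rem}

\subsection{Monotone Lagrangian submanifolds with $N_L=2(n+1)/3$}

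In \cite[Section 7]{Iriyeh} the problem is raised, for $n=8$, of replacing the
condition on $H_1$ by monotonicity and the value of $N_L$. For spin manifolds
and coefficients in $\Q$ or $\Z_3$ we can do this in all dimensions. Below,
$\wedge_R(x_i,x_j)$ is the exterior algebra over $R$ on generators of degrees
$i$ and $j$.

\begin{thm} \label{thm:monotone}
Let $L\subset\CP^{3k-1}$, $k\geq2$, be a monotone spin Lagrangian submanifold
with $N_L=2k$. Then $k\in\{3,5,9\}$, the group $\pi_1(L)$ is finite and
solvable, its order is divisible by $3$ but not by $9$, and
$$
H^*(L;\Q)\cong\wedge_\Q(x_k,x_{2k-1}),\qquad
H^*(\widetilde L;\Z_3)\cong\wedge_{\Z_3}(x_k,x_{2k-1}).
$$
\end{thm}

\subsection{Organization of the paper}

Section 2 treats the models and Biran's circle bundle $\Gamma\subset\C^{3k}$.
It also shows by $K$-theory that connectivity at the prime $3$ restricts $k$.
In Section 3 we use the minimal discs through a point of $\Gamma$ to define an
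integer $\kappa$. Section 4 contains the main new step, the proof that
$3\nmid\kappa$. There we study discs of three times the minimal area through
three points. They form a surface with an action of $\Z_3$, whose corners
compute $\kappa$ and whose fixed points can be found explicitly. The results
above are deduced in Section 5, and Section 6 states what remains open.

Counting rotationally symmetric curves modulo a prime is the idea behind
quantum Steenrod operations \cite{Fukaya}, \cite{SW}. Relations between
rational curves and configurations of minimal discs were found for tori by
Cieliebak--Mohnke \cite{CM} and Tonkonog \cite{Tonkonog}. These works suggested
the argument of Section 4, although none of their results is used.

\section{The models and the circle bundle}

For $k=3,5,9$ and $n=3k-1$, the space $\widetilde L_n$ is $SU(3)$,
$SU(6)/Sp(3)$ or $E_6/F_4$, and
\begin{equation} \label{eq:models}
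H^*(\widetilde L_n;\Z)\cong\wedge_\Z(x_k,x_{2k-1})
\end{equation}
(see \cite{MT} and \cite[Section 2]{Iriyeh}). The deck group is $\Z_3$; for
$n=14$ note that $-1\in Sp(3)$. It acts through a connected Lie group, hence
trivially on cohomology. Therefore $H^*(L_n;\F)\cong\wedge_\F(x_k,x_{2k-1})$
for every field $\F$ of characteristic different from $3$. In particular these
three models are spin.

\smallskip

{\it From now on, unless stated otherwise, $L$ satisfies the hypotheses of
Theorem \ref{thm:monotone}, and $m=n+1=3k$.} We put $\zeta^r=e^{2\pi ir/3}$
for $r\in\R$, and $\zeta=\zeta^1$.

\smallskip

Following Biran \cite[Section 4]{Biran}, let $\Gamma\subset S^{2m-1}$ be the
preimage of $L$ under the Hopf map. It is a Lagrangian submanifold of $\C^m$,
invariant under unit scalars, and it inherits a spin structure from $L$. The
isomorphisms
$\pi_2(\C^m,\Gamma)\cong\pi_2(S^{2m-1},\Gamma)\cong\pi_2(\CP^n,L)$ preserve
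area and Maslov number.

The areas of discs on $L$ form the group $(\pi/3)\Z$. Hence the Hopf
connection, which is flat over $L$, has holonomy group $\{1,\zeta,\zeta^2\}$.
Let $L'\subset\Gamma$ be a horizontal leaf. It is a connected triple cover of
$L$, with deck group generated by $\zeta$. The map
$$
\widehat\Gamma:=L'\times\R\to\Gamma,\qquad(q,r)\mapsto\zeta^rq,
$$
is an infinite cyclic covering, with deck transformation
$T(q,r)=(\zeta^{-1}q,r+1)$. Note that $r$ descends to a $\zeta$-invariant map
$\Gamma\to\R/\Z$. The Liouville form restricts to $(\pi/3)dr$ on $\Gamma$. For
a disc $u:(D,\partial D)\to(\C^m,\Gamma)$ we call
$\deg u=\int_{\partial D}u^*dr$ its {\it degree}. Its area is $(\pi/3)\deg u$
and its Maslov number is $2k\deg u$.

The list of dimensions will come from the following topological lemma.

\begin{lem} \label{lem:K}
If $k$ is odd and $H^i(L';\Z_3)=0$ for $0<i<k$, then $k\in\{3,5,9\}$.
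\end{lem}

\begin{pf}
Classify $L'\to L$ by a cellular map $g:L\to B$, where $B=S^{2N+1}/\Z_3$ and
$N$ is large. The hyperplane bundle restricts on $L$ to $g^*\eta$, where $\eta$
is the line bundle of a nontrivial character. The Euler sequence and the
Lagrangian condition give
$$
(TL\otimes\C)\oplus\C\cong(g^*\eta)^{\oplus3k}.
$$
The left side is self-conjugate. So $\alpha=3k(\eta-\bar\eta)$ is in the
kernel of $g^*$, and it comes from $K(B,L)$, where we replace $B$ by the
mapping cylinder of $g$.

The covering pair $(S^{2N+1},L')$ has no $\Z_3$-homology in degrees $\leq k$.
By the Cartan--Leray spectral sequence the same holds for $(B,L)$, and thus
$H^i(B,L;\Z_{(3)})=0$ for $i\leq k$. By the Atiyah--Hirzebruch spectral
sequence, every element of $K(B,L)_{(3)}$ has filtration greater than $k$.
Hence $\alpha$ vanishes $3$-locally on the $k$-skeleton $S^k/\Z_3$ of $B$.
By \cite[Section 2.7]{Atiyah},
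$$
K(S^k/\Z_3)=\Z[\eta]/\big(\eta^3-1,(\eta-1)^{(k+1)/2}\big).
$$
Substituting $\eta=\zeta$, we find that $(1-\zeta)^{(k+1)/2}$ divides
$3k(\zeta-\bar\zeta)$ in $\Z[\zeta]_{(3)}$. Let $3^a$ be the largest power of
$3$ dividing $k$. The $(1-\zeta)$-adic valuation of $3k(\zeta-\bar\zeta)$ is
$2a+3$, so
$$
k\leq4a+5.
$$
Since $k$ is odd and $k\geq3$, the values $a=0,1,2$ give $k=5,3,9$,
respectively. For $a\geq3$ we have $3^a>4a+5$.
\end{pf}

\section{Holomorphic discs of minimal Maslov number}

\subsection{Analytic background}

All our almost complex structures on $\C^m$ are $C^\infty$-close to the
standard one $J_0$, hence tame, and equal to $J_0$ outside the ball of radius
$2$. Given a smooth family $\{J_z\}_{z\in D}$, a {\it solution} is a map
$u:(D,\partial D)\to(\C^m,\Gamma)$ with
$du(z)\circ i=J_z(u(z))\circ du(z)$. A nonconstant solution has positive
degree. The graph of a solution is an ordinary pseudo-holomorphic disc in
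$\C\times\C^m$ with boundary on $S^1\times\Gamma$. We may therefore use the
following standard facts, also with a finite-dimensional parameter and with
marked points on $\partial D$.

\smallskip

(A) {\it Compactness} \cite{Frauenfelder}. A sequence of solutions of fixed
degree, for a convergent sequence of families, has a subsequence converging to
a {\it stable solution}. This consists of a solution, the {\it principal
component}, with trees of $J_z$-holomorphic discs attached at finitely many
$z\in\partial D$. A tree attached at a marked point carries that marking. Each
tree has positive degree, the total degree is preserved, and the boundary arcs
between markings converge uniformly after reparametrization. The Gromov
topology is metrizable.

(B) {\it Orientations} \cite[Chapter 8]{FOOO}. The spin structure orients the
determinant lines of the linearized equations, continuously in all data. In
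particular, the orientations are preserved when a problem is transported by a
rotation of $D$, by a unit scalar, or by a diffeomorphism of $(\C^m,\Gamma)$
close to the identity.

(C) {\it Gluing} \cite[Sections 7.1 and 8.3]{FOOO}. Suppose that a stable
solution with two boundary nodes is cut out transversely and is isolated in its
stratum. Then it has a neighbourhood in the compactified moduli space
homeomorphic to $[0,1)^2$, in which each coordinate vanishes exactly where the
corresponding node persists. The orientation of $(0,1)^2$ is given by the fibre
product sign of the nodal solution, up to a sign depending only on the
dimensions and the combinatorial type.

\subsection{The class swept out by minimal discs}

Fix $p\in L'$ and a generic compatible $J$ close to $J_0$. Discs of degree one
have minimal area, so they are simple by Lazzarini's decomposition theorem
\cite{Lazzarini}, and they cannot bubble. Thus the space $\cP$ of
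$J$-holomorphic discs of degree one, modulo the automorphisms of $(D,1)$, is a
closed oriented manifold of dimension $m+2k-2$. We may assume that $p$ is a
regular value of the evaluation $e:\cP\to\Gamma$ at $1$. Then
$$
Y=e^{-1}(p)
$$
is a closed oriented manifold of dimension $2k-2$. As ${\rm Aut}(D,1)$ is
contractible, we can choose representatives $v_y$ depending smoothly on
$y\in\cP$. Put
$$
\gamma(y,t)=v_y(e^{2\pi it}),\qquad 0\leq t\leq1.
$$

Let $V\to\Gamma$ be a connected covering and $p'\in V$ a lift of $p$. Lift
$\gamma|_{Y\times[0,1]}$ to $V$ so that all paths start at $p'$. The lift sends
$Y\times\{0,1\}$ to a finite set $A$, and so defines a class
$$
s_V\in H_{2k-1}(V,A;\Z)\cong H_{2k-1}(V;\Z).
$$
We write $e_V:\cP_V\to V$ for the pullback of $e$, and
$\Phi:\cP_V\times[0,1]\to V$ for the lift of $\gamma$ with
$\Phi(\cdot,0)=e_V$.

\begin{lem} \label{lem:sweep}
The class $s_V$ is independent of $p'$, and hence invariant under deck
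transformations. It is nonzero in $H_{2k-1}(V;\F)$ for every field $\F$.
\end{lem}

\begin{pf}
Join two lifts of $p$ by an embedded arc transverse to the proper map $e_V$,
and let $W$ be its preimage. Then $\Phi|_{W\times[0,1]}$ is a homology between
the two cycles, apart from the ends $W\times\{0,1\}$. These factor through
finitely many arcs and do not contribute, as $2k-1>1$.

Since $s_V$ projects to $s_\Gamma$, it suffices to prove the second assertion
for $V=\Gamma$, where it is well known. Oh's spectral sequence \cite{Oh} starts
from $H_*(\Gamma;\F)$ and converges to the Floer homology of $\Gamma$, which is
zero because $\Gamma$ is displaceable. Its $r$-th differential raises the
degree by $2kr-1$, and in the pearl model the first differential sends the
point class to $\pm s_\Gamma$ (see \cite{BC07}, and \cite[Appendix A]{BC12},
\cite{Zapolsky} for orientations). The point class is not a boundary for degree
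reasons, and the higher differentials vanish since $4k-1>m$. Hence
$s_\Gamma\neq0$.
\end{pf}

For a connected covering $M\to L'$, take $V=M\times\R$ and regard $s_V$ as a
class $s_M\in H_{2k-1}(M;\Z)$. When $M$ is compact, let $x_M\in H^k(M;\Z)$ be
its Poincar\'e dual. Put $x=x_{L'}$. Invariance under $T$ gives $\zeta^*x=x$.

The $M$-component of the lift of $\gamma$ sends $Y\times\{0,1\}$ to a finite
set $A'$. Since $k\geq2$, it induces, for any coefficient ring, a homomorphism
$$
\tau:H^k(M)\cong H^k(M,A')\to H^k(Y\times[0,1],Y\times\{0,1\})
\cong H^{k-1}(Y).
$$
For compatible lifts of $p$, pulling back a class to a further covering does
not change its image under $\tau$. Moreover, {\it $\tau$ annihilates products
of classes of positive degree}: such classes lift to $H^*(M,A')$, and all
products vanish in the cohomology of $(Y\times[0,1],Y\times\{0,1\})$. We define
$$
\kappa=\langle\tau(x)\cup\tau(x),[Y]\rangle\in\Z.
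$$

\subsection{A duality in low degrees}

The next proposition is a geometric version of what one obtains from Damian's
lifted Floer homology \cite{Damian} and Buhovsky's Leibniz rule
\cite{Buhovsky}. We prove it directly.

\begin{pro} \label{pro:duality}
Let $\F$ be a field and $M\to L'$ a finite connected covering.
\begin{enumerate}
\item Every nonzero $a\in H^i(M;\F)$ with $i\leq2k-2$ divides $x_M$. Hence
$H^k(M;\F)$ is one-dimensional, $H^i(M;\F)=0$ for $k<i<2k-1$, and the cup
product $H^i(M;\F)\times H^{k-i}(M;\F)\to H^k(M;\F)$ is a perfect pairing for
$0\leq i\leq k$.
\item $\zeta$ acts trivially on $H^*(L';\F)$. Hence
$H^*(L;\F)\cong H^*(L';\F)$ if ${\rm char}\,\F\neq3$.
\end{enumerate}
\end{pro}

\begin{pf}
(1) Let $V=M\times\R/3\Z$, a finite cover of $\Gamma$. The Poincar\'e dual of
$s_V$ is $\pm x_M\times o$, where $o$ generates $H^1(\R/3\Z)$. The map
$$
(e_V,\Phi):\cP_V\times[0,1]\to V\times V
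$$
sends the boundary into the closed $m$-manifold $Q=V\times_\Gamma V$. The map
$H_j(V\times V)\to H_j(V\times V,Q)$ is injective for $j>m$ and bijective for
$j>m+1$. So we obtain a class $K\in H_{m+2k-1}(V\times V)$. Let
$\Omega\in H^{k+1}(V\times V)$ be its Poincar\'e dual. Intersecting with
$\{p'\}\times V$ shows that the K\"unneth component of $\Omega$ in
$H^0\otimes H^{k+1}$ is $\pm1\otimes(x_M\times o)$.

Regard $a$ as a class on $V$. Since $\Phi$ is homotopic to $e_V$, the class
$a\otimes1-1\otimes a$ pulls back to zero on $\cP_V\times[0,1]$. Its cap
product with $K$ thus vanishes relative to $Q$. It has degree $m+2k-1-i>m$, so
it vanishes in $H_*(V\times V)$. Therefore
\begin{equation} \label{eq:module}
(a\otimes1)\cup\Omega=(1\otimes a)\cup\Omega.
\end{equation}
Comparing components in $H^i\otimes H^{k+1}$, we get
$x_M\times o\in a\cup H^*(V)$, that is, $x_M\in a\cup H^{k-i}(M)$. The other
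assertions follow, because $x_M\neq0$.

(2) For $M=L'$ we have $\Phi(\cdot,1)=T\circ e_V$. So the same argument gives
(\ref{eq:module}) with $T^*a\otimes1$ on the left. Subtracting, we find
$(a-T^*a)\otimes(x\times o)=0$. Thus $\zeta$ acts trivially in degrees at most
$2k-2$. It preserves the orientation, so by Poincar\'e duality it acts
trivially in all degrees.
\end{pf}

\section{A congruence modulo three}

This section is devoted to the following result.

\begin{thm} \label{thm:kappa}
The integer $\kappa$ is not divisible by $3$.
\end{thm}

\subsection{The moduli problem}

Let $\hat p=(p,0)\in\widehat\Gamma$, and let
$\hat\gamma:Y\times[0,1]\to\widehat\Gamma$ be the lift of $\gamma$ whose paths
run from $\hat p$ to $T\hat p$. Denote its image by $\widehat Z$, and the
projection of $\widehat Z$ to $\Gamma$ by $Z$.

Indices $j$ are taken modulo $3$. Consider the plane
$$
\Pi=\{\theta\in\R^3\mid\theta_0+\theta_1+\theta_2=0\}
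$$
with the rotation $(\sigma\theta)_j=\theta_{j+1}$. All families of data over
$\Pi$ are required to be bounded together with each of their derivatives, so
that their values form a precompact set in the $C^\infty$-topology.

Choose a family $\{\phi_\theta\}_{\theta\in\Pi}$ of diffeomorphisms of
$(\C^m,\Gamma)$, supported near $\Gamma$ and uniformly close to the identity.
Put
$$
\psi_j^\theta=\zeta^{j+\theta_j}\phi_{\sigma^j\theta},\qquad
P_j(\theta)=\psi_j^\theta(p),\qquad Z_j(\theta)=\psi_j^\theta(Z).
$$
We lift $\psi_j^\theta$ to a diffeomorphism $\hat\psi_j^\theta$ of
$\widehat\Gamma$: first apply the lift of $\phi_{\sigma^j\theta}$ close to the
identity, and then $(q,r)\mapsto(\zeta^jq,r+\theta_j)$. It commutes with $T$.
Put $\widehat P_j(\theta)=\hat\psi_j^\theta(\hat p)$. We have
\begin{equation} \label{eq:psi}
\psi_j^{\sigma\theta}=\zeta^{-1}\psi_{j+1}^\theta,
\end{equation}
and the same holds for the lifts, with $\zeta^{-1}$ acting on the factor $L'$.

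\begin{lem} \label{lem:position}
For generic $\{\phi_\theta\}$ and all $\theta\in\Pi$,
$$
P_i(\theta)\notin Z_j(\theta)\quad(i\neq j),\qquad
Z_0(\theta)\cap Z_1(\theta)\cap Z_2(\theta)=\emptyset.
$$
\end{lem}

\begin{pf}
Suppose that $\psi_i^\theta(a)=\psi_j^\theta(b)$ with $i\neq j$ and
$a,b\in\Gamma$. Then $(\sigma^i\theta,a)\neq(\sigma^j\theta,b)$, since
otherwise $\theta=0$ and $\zeta^i\phi_0(a)=\zeta^j\phi_0(a)$. So the values of
$\phi$ which enter either incidence equation can be varied independently, and
parametric transversality applies. The set $Z$ is the image of a
$(2k-1)$-manifold with boundary. The expected dimensions are
$2+(2k-1)-m=1-k$ and $2+3(2k-1)-2m=-1$, and both are negative.
\end{pf}

We fix such a family, and consider discs through the three points in both
cyclic orders. Let $\epsilon\in\{1,-1\}$ and mark the points
$z_j=\zeta^{\epsilon j}\in\partial D$. Choose a family
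${\bf J}=\{J_{\theta,z}\}$ over $\Pi\times D$, close to $J_0$, such that
\begin{equation} \label{eq:J}
J_{\theta,z}=(\psi_j^\theta)_*J\ \text{ for $z$ near $z_j$},\qquad
J_{\sigma\theta,z}=(\zeta^{-1})_*J_{\theta,\zeta^\epsilon z}.
\end{equation}
These conditions are compatible by (\ref{eq:psi}). Such a family is obtained by
interpolating to $J_0$ in a small neighbourhood of $z_0$ and extending by the
symmetry. The family ${\bf J}$ depends on $\epsilon$, but $J$, $p$ and $\phi$
do not.

By a solution we now mean a pair $(\theta,u)$, where $u$ is a solution for
$\{J_{\theta,z}\}_{z\in D}$. The formula
$$
\sigma(\theta,u)=\big(\sigma\theta,\ z\mapsto\zeta^{-1}u(\zeta^\epsilon z)\big)
$$
defines an action of $\Z_3$ on solutions. Let $\cM$ be the space of solutions
satisfying the following condition:

\smallskip

\noindent
$(*)$ For each $j$, the restriction of $u$ to the counterclockwise arc from
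$z_j$ to $z_{j+\epsilon}=\zeta z_j$ lifts to a path from $\widehat P_j(\theta)$
to $T\widehat P_{j+\epsilon}(\theta)$.

\smallskip

\noindent
This is an open and closed subset of the space of solutions of degree three
with $u(z_j)=P_j(\theta)$ for all $j$. It is $\sigma$-invariant, and its
expected dimension is $2+(m+6k)-3m=2$.

We also need the space $\cN$ of solutions of degree one with
$u(z_0)=P_0(\theta)$, of expected dimension $2k+2$. For $(\theta,u)\in\cN$,
lift the path $u(e^{2\pi it})$, $0\leq t\leq1$, starting at
$\widehat P_0(\theta)$. This gives lifts $\hat u(z_1),\hat u(z_2)$, and we
define
$$
E=(E_1,E_2):\cN\to\widehat\Gamma\times\widehat\Gamma,\qquad
E_j(\theta,u)=(\hat\psi_j^\theta)^{-1}(\hat u(z_j)).
$$

\subsection{Fixed points and transversality}

\begin{lem} \label{lem:fixed}
Suppose that ${\bf J}$ and $\phi$ are sufficiently close to $J_0$ and the
identity. If $\epsilon=-1$, then $\sigma$ has no fixed point in $\cM$. If
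$\epsilon=1$, it has exactly one, and this solution is regular.
\end{lem}

\begin{pf}
A fixed point has $\theta=0$ and
\begin{equation} \label{eq:fixed}
u(\zeta z)=\zeta^\epsilon u(z).
\end{equation}
First take the standard data, and write $u=\sum a_lz^l$. The boundary lies on
the unit sphere and the area is $\pi$, so
$$
\sum|a_l|^2=1=\sum l\,|a_l|^2.
$$
By (\ref{eq:fixed}), $a_l=0$ unless $l\equiv\epsilon\pmod 3$; in particular
$a_0=0$. It follows that $u=a_1z$. Hence $\epsilon=1$ and $u$ is the disc
$u_0(z)=zp$, which does satisfy $(*)$.

The linearized boundary condition along $u_0$ is $zT_p\Gamma$. In a real basis
of $T_p\Gamma$, each component of a solution of the linearized equation has the
form $a+bz+\bar az^2$ with $b\in\R$. It is zero if it vanishes at the three
marked points. So the linearization with $\theta=0$ and the three point
constraints is injective. It has index zero, and is therefore bijective.

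Now consider fixed points for a sequence of data tending to the standard ones,
and apply (A). The set of points at which bubbles form is invariant under
$\zeta$. If it were nonempty, the bubbles would take up all three units of
degree. The principal component would then be a constant in $\Gamma$ satisfying
(\ref{eq:fixed}), which is impossible. Hence $\epsilon=1$ and the sequence
converges smoothly to $u_0$. By the implicit function theorem, for nearby data
there is exactly one element of $\cM$ with $\theta=0$ near $u_0$, and it is
regular. By uniqueness it is fixed.
\end{pf}

We take $J$, $\phi$ and ${\bf J}$ close enough to the standard data for this
lemma to hold.

\begin{lem} \label{lem:regular}
For generic ${\bf J}$ satisfying {\rm(\ref{eq:J})}, the following hold.
\begin{enumerate}
\item $\cM$ is an oriented surface, and $\sigma$ preserves its orientation.
\item No solution of degree less than three has $u(z_j)=P_j(\theta)$ for all
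$j$.
\item $\cN$ is an oriented manifold of dimension $2k+2$. The map $E$ is
transverse to
$\hat\gamma\times\hat\gamma:(Y\times[0,1])^2\to\widehat\Gamma^2$ and misses
the image of the boundary.
\end{enumerate}
\end{lem}

\begin{pf}
Let $(\theta,u)$ be a nonconstant solution not fixed by $\sigma$. Consider the
graphs in $\Pi\times D\times\C^m$ of this solution and its two translates. If
$\theta\neq0$, they are disjoint. If $\theta=0$, they are graphs of distinct
solutions of one equation, so by unique continuation they are disjoint over a
dense open subset of $D$. Hence there is a nonempty open set $U\subset D$, away
from the neighbourhoods in (\ref{eq:J}), on which $du\neq0$, $|u|<2$, and
${\bf J}$ can be perturbed freely along the graph of $u$ while keeping the
symmetry.

Now the usual argument \cite[Chapter 3]{MS} applies. Restrict the universal
linearized operator to vector fields vanishing at the marked points. An element
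annihilating its image solves the adjoint equation in the interior of $D$ and
vanishes on $U$, so it is zero. Thus the universal moduli space is smooth at
$(\theta,u)$, and the evaluation at $z_0,z_1,z_2$ is a submersion there, even
for fixed $\theta$.

For a fixed solution, $dr$ has the same integral over the three arcs, and this
is an integer because $r:\Gamma\to\R/\Z$ is $\zeta$-invariant. So solutions of
degree one or two are never fixed. The fixed point in $\cM$ is regular by Lemma
\ref{lem:fixed}. The Sard--Smale theorem now gives transversality for all the
spaces in question.

In (2), the expected dimension in degree $d=1,2$ is $2-2k(3-d)<0$, and
constants are excluded by Lemma \ref{lem:position}. In (3) we have
$(2k+2)+2(2k-1)=2m$, so transversality to the boundary strata means that they
are missed. Finally, $\sigma$ rotates $\Pi$, $D$ and $\C^m$, and permutes the
three constraints by an even permutation. By (B) it preserves the orientation.
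\end{pf}

\subsection{The corners}

Let $\overline\cM$ be the space of stable solutions satisfying $(*)$. The
integrals of $dr$ over the three arcs are $1+\theta_{j+\epsilon}-\theta_j$, up
to a uniformly bounded error. By (A) and the precompactness of the data, these
integrals are bounded on $\overline\cM$. So $\theta$ is bounded and
$\overline\cM$ is compact. Let $F_j\subset\overline\cM$ be the closed subset on
which a tree is attached at $z_j$. By Lemma \ref{lem:regular}\,(2),
\begin{equation} \label{eq:faces}
\overline\cM\setminus\cM=F_0\cup F_1\cup F_2.
\end{equation}
We need no information on the structure of the $F_j$ except near their
intersections.

\begin{lem} \label{lem:corners}
We have $F_0\cap F_1\cap F_2=\emptyset$. The points of $F_1\cap F_2$ correspond
bijectively to the intersections of $E$ with $\hat\gamma\times\hat\gamma$, and
each of them has exactly two nodes.
\end{lem}

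\begin{pf}
A tree of degree one at $z_j$ has a single nonconstant component
$\psi_j^\theta\circ v_y$, with $y\in Y$. It meets the principal component at a
point $\psi_j^\theta(\gamma(y,t))\in Z_j(\theta)$. Here $t=0,1$ are the two
cases in which the marking lies on a constant component.

Take a point of $F_1\cap F_2$, and suppose that its principal component is a
constant $q$. If there is also a tree at $z_0$, then all three trees have
degree one, and $q\in Z_0(\theta)\cap Z_1(\theta)\cap Z_2(\theta)$. Otherwise
$q=P_0(\theta)$, and one of the trees at $z_1,z_2$ has degree one, so
$P_0(\theta)\in Z_1(\theta)\cup Z_2(\theta)$. Both contradict Lemma
\ref{lem:position}.

Hence the principal component and the trees at $z_1,z_2$ all have degree one,
and there is no other tree. Such a configuration is described by
$(\theta,u)\in\cN$ and $(y_j,t_j)\in Y\times[0,1]$, $j=1,2$. Its boundary
reaches the $j$-th marking along $\psi_j^\theta\gamma(y_j,[t_j,1])$ and leaves
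it along $\psi_j^\theta\gamma(y_j,[0,t_j])$. So condition $(*)$ for the two
arcs adjacent to $z_0$ says exactly that
$$
E_j(\theta,u)=\hat\gamma(y_j,t_j),\qquad j=1,2.
$$
The condition for the third arc then follows, as the total degree is three.
By Lemma \ref{lem:regular}\,(3) we have $0<t_j<1$.
\end{pf}

These intersections are transverse and form a compact set, so they are finite
in number. Let $c_\epsilon\in\Z$ be their signed count.

\begin{pro} \label{pro:Smith}
We have $c_1\equiv\pm1$ and $c_{-1}\equiv0\pmod3$.
\end{pro}

\begin{pf}
Choose a $\sigma$-invariant metric on $\overline\cM$, and let $d_j$ be the
distance to $F_j$ (put $d_j=1$ if the $F_j$ are empty). Then
$$
f=\frac{(d_0,d_1,d_2)}{d_0+d_1+d_2}:\overline\cM\to\Delta
$$
is a continuous map to the standard $2$-simplex, equivariant for the cyclic
permutation of coordinates. By (\ref{eq:faces}) it restricts to a proper map
from $\cM$ to the interior of $\Delta$. We compute its degree in two ways.

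The preimage of the vertex $(1,0,0)$ is $F_1\cap F_2$. By (C), each point of
this set has a neighbourhood $[0,1)^2$ with coordinates $\rho_1,\rho_2$ such
that $f_j=0$ exactly where $\rho_j=0$. The linear homotopy from $(f_1,f_2)$ to
$(\rho_1,\rho_2)$ keeps this property, so $f$ has local degree one in these
coordinates. By (B), the map $\psi_j^\theta$ identifies the space of bubbles at
$z_j$ with $Y\times(0,1)$ as an oriented manifold, up to a universal sign. The
statement on signs in (C) therefore gives $\deg f=\pm c_\epsilon$.

On the other hand, $\sigma$ acts freely on $\cM$ apart from at most one point,
and $\Z_3$ has only one nontrivial irreducible real representation. So after an
equivariant homotopy with compact support in $\cM$, we may assume that $f$ is a
local diffeomorphism at the fixed point, if there is one, and that the
barycentre is a regular value. The fixed point contributes $\pm1$ to the
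degree. The other preimages of the barycentre form free orbits, and the signs
are constant on each orbit. The claim now follows from Lemma \ref{lem:fixed}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:kappa}]
By Proposition \ref{pro:Smith}, it suffices to show that
$\kappa=\pm c_1\pm c_{-1}$ for some choice of signs. Let
$\hat x\in H^{k+1}(\widehat\Gamma,\widehat\Gamma\setminus\widehat Z;\Z)$ be the
class dual to the cycle $\hat\gamma$. Then
$$
c_\epsilon=\pm\langle E_1^*\hat x\cup E_2^*\hat x,[\cN]\rangle,
$$
where the product is supported on the compact set
$E^{-1}(\widehat Z\times\widehat Z)$.

{\it Step 1: removing the dependence on $z$.} Deform ${\bf J}$ to the family
$(\psi_0^\theta)_*J$, which is independent of $z$. We keep the family fixed near
$z_0$, and drop the other requirements in (\ref{eq:J}). At the end of the
deformation the solutions in $\cN$ are the maps $\psi_0^\theta\circ v_y\circ h$
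with $y\in Y$ and $h\in{\rm Aut}(D,1)$, and they are regular. So a generic
deformation gives an oriented cobordism from $\cN$ to
$\Pi\times Y\times{\rm Aut}(D,1)$, over which $E$ extends.

We claim that $E^{-1}(\widehat Z\times\widehat Z)$ is compact in the cobordism.
On this set $\theta_1-\theta_0$ and $\theta_2-\theta_0$ agree with integrals of
$dr$ over boundary arcs up to a bounded error, so they are bounded by (A). A
divergent sequence would thus have a subsequence tending to a constant $q$ with
one tree of degree one, attached at some $z\in\partial D$. If $z=z_0$, the
bubble is $(\psi_0^\theta)_*J$-holomorphic, and
$q\in Z_0(\theta)\cap Z_1(\theta)\cap Z_2(\theta)$. If $z\neq z_0$, then
$q=P_0(\theta)$, and $q\in Z_j(\theta)$ for any $j\in\{1,2\}$ with
$z_j\neq z$. Lemma \ref{lem:position} excludes both cases, which proves the
claim.

We may therefore compute $c_\epsilon$ at the other end. Write
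$h(z_j)=e^{2\pi it_j}$ with $0<t_j<1$. This identifies ${\rm Aut}(D,1)$ with
the triangle $t_1<t_2$ if $\epsilon=1$, and with the triangle $t_2<t_1$ if
$\epsilon=-1$. The map $E_j$ becomes
$$
G_j(\theta,y,t_j)=(\hat\psi_j^\theta)^{-1}\hat\psi_0^\theta(\hat\gamma(y,t_j)),
$$
which does not depend on $\epsilon$. By (B), the orientation is the product
orientation up to an overall sign. By Lemma \ref{lem:position}, the support of
$G_1^*\hat x\cup G_2^*\hat x$ misses the diagonal $t_1=t_2$ and the faces
$t_j=0,1$. Adding the two triangles, we obtain
\begin{equation} \label{eq:sum}
\pm c_1\pm c_{-1}
=\langle G_1^*\hat x\cup G_2^*\hat x,[\Pi\times Y\times[0,1]^2]\rangle.
\end{equation}

{\it Step 2: evaluation.} The functions $a_j=\theta_0-\theta_j$, $j=1,2$, are
linear coordinates on $\Pi$. For large $C$, the map $G_j$ misses $\widehat Z$
when $|a_j|\geq C$, and by Lemma \ref{lem:position} also when $t_j=0,1$. Hence
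$G_j^*\hat x$ is a class of degree $k+1$ on the product of pairs
$$
(\Pi,\{|a_j|\geq C\})\times Y\times([0,1],\{0,1\}).
$$
It is thus the product of a class $\tau_j\in H^{k-1}(Y;\Z)$ with the generators
of degree one in the variables $a_j$ and $t_j$. The right side of
(\ref{eq:sum}) equals $\pm\langle\tau_1\cup\tau_2,[Y]\rangle$.

To find $\tau_j$, note that $G_j$ factors through $\Pi\times SY$, where $SY$ is
the unreduced suspension. Since $k\geq2$, the group $H^k(SY)$ coincides with
the group relative to the two poles. So we may deform $G_j$ as a map on
$\Pi\times SY$, retaining only the condition for $|a_j|\geq C$. Deform $\phi$
to the identity, and the $\R$-component of $\hat\gamma$ to zero. If $\gamma'$
denotes the $L'$-component of $\hat\gamma$, the resulting map is
$$
(\theta,y,t)\mapsto(\zeta^{-j}\gamma'(y,t),a_j).
$$
In $H_c^{k+1}(L'\times\R)$ the class $\hat x$ is the product of $x$ with a
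generator of $H_c^1(\R)$. As $\zeta^*x=x$, we conclude that
$\tau_j=\pm\tau(x)$. So the right side of (\ref{eq:sum}) is $\pm\kappa$.
\end{pf}

\section{Rigidity of the dimension, cohomology and fundamental group}

Put $\pi'=\pi_1(L')$, a normal subgroup of index three in $\pi_1(L)$.

\begin{pro} \label{pro:three}
The group $\pi'$ is finite of order prime to $3$, and $k\in\{3,5,9\}$. For
$\F=\Z_3$ and $\F=\Q$ we have
$$
H^*(L';\F)\cong H^*(\widetilde L;\F)\cong\wedge_\F(x_k,x_{2k-1}).
$$
\end{pro}

\begin{pf}
If $k$ were even, $\tau(x)$ would have odd degree and $\kappa$ would be zero.
So $k$ is odd by Theorem \ref{thm:kappa}.

We now use coefficients in $\Z_3$. Let ${\rm pr}:\widetilde L\to L'$ be the
projection. By Theorem \ref{thm:kappa}, $\tau({\rm pr}^*x)=\tau(x)\neq0$. For
$c\in H_k(\widetilde L)$ we have
$$
\langle{\rm pr}^*x,c\rangle
=\pm({\rm pr}_*c)\cdot({\rm pr}_*s_{\widetilde L})
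=\pm\sum_{g\in\pi'}c\cdot g_*s_{\widetilde L}.
$$
All but finitely many terms vanish, because the cycles are compact. By Lemma
\ref{lem:sweep} all terms are equal. Since ${\rm pr}^*x\neq0$, the group $\pi'$
must be finite. Then ${\rm pr}^*x=|\pi'|\,x_{\widetilde L}$, so $3\nmid|\pi'|$
and $\tau(x_{\widetilde L})\neq0$.

It follows that $x_{\widetilde L}$ is not a product of two classes of positive
degree. By Proposition \ref{pro:duality}\,(1), $H^i(\widetilde L)=0$ for
$0<i<2k-1$, except that $H^k(\widetilde L)\cong\Z_3$. Poincar\'e duality gives
$H^*(\widetilde L;\Z_3)\cong\wedge_{\Z_3}(x_k,x_{2k-1})$. As $k\geq3$, no two
of the degrees $0,k,2k-1,3k-1$ are consecutive. So the integral cohomology has
no $3$-torsion, and the same description holds over $\Q$.

For both fields, $H^*(L';\F)$ injects into $H^*(\widetilde L;\F)$ by the
transfer. It contains $x\neq0$ and satisfies Poincar\'e duality, so the
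injection is an isomorphism. Finally, Lemma \ref{lem:K} gives $k\in\{3,5,9\}$.
\end{pf}

To control $\pi'$ we use the fact that, by Proposition \ref{pro:duality}, the
covers of $L'$ behave in low degrees like closed $k$-manifolds. For $k=5,9$ the
next lemma is an analogue of a theorem of Davis \cite{Davis} on free actions on
rational homology spheres. Its proof is the semicharacteristic computation of
Lusztig, Milnor and Peterson \cite{LMP}, carried out with twisted coefficients.

\begin{lem} \label{lem:Klein}
The group $\pi'$ has no subgroup isomorphic to $\Z_2\times\Z_2$.
\end{lem}

\begin{pf}
Suppose that $H$ is such a subgroup, and put $M=\widetilde L/H$. Then
$\dim H^1(M;\Z_2)=2$. If $k=3$, Proposition \ref{pro:duality} gives
$\dim H^2(M;\Z_2)=2$. This is impossible, since the three-dimensional space
$H^2(H;\Z_2)$ injects into $H^2(M;\Z_2)$.

Now let $k=2d+1$ with $d=2$ or $4$. Both $H_k(M;\Q)$ and $H_k(M;\Z_2)$ are
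one-dimensional, so there is $\xi\in H_k(M;\Z)$ with nonzero reduction modulo
$2$. We write $\langle\,\cdot\,\rangle$ for evaluation on $\xi$; it vanishes on
the image of $Sq^1$. For $w\in H^1(M;\Z_2)$, let $R^w$ and $\Q^w$ be the local
systems with fibres $R=\Z_{(2)}$ and $\Q$ and monodromy $(-1)^w$. The mod $2$
Bockstein of $R^w$ is $\beta_w=Sq^1+w$. Put
$$
\chi_w=\sum_{i\leq d}\dim H^i(M;\Q^w),
$$
and let $t_w$ be the number of cyclic summands of the torsion subgroup $A_w$ of
$H^{d+1}(M;R^w)$. The universal coefficient theorem gives
\begin{equation} \label{eq:semi}
\chi_w+t_w\equiv\sum_{i\leq d}\dim H^i(M;\Z_2)\pmod2.
\end{equation}

By Proposition \ref{pro:duality}, the cone of the chain map
$\cap\,\xi:C^{k-*}(M;R^w)\to C_*(M;R^w)$ has no mod $2$ homology in degrees
$1,\ldots,k$. Its homology is finitely generated over $R$, so it vanishes in
these degrees. Hence $H^{d+1}(M;R^w)\cong H_d(M;R^w)$, and the linking form
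defined by $\xi$ on $A_w$ is nonsingular. It is skew-symmetric, since $d$ is
even. A finite abelian group with such a form is isomorphic to $A\oplus A$ or
$A\oplus A\oplus\Z_2$ \cite{Wall}. So $t_w$ has the parity of the number of
summands of order $2$. This number is the rank of $\beta_w$ on $H^d(M;\Z_2)$,
which is the rank of the symmetric form
$$
b_w(a,a')=\langle a\,\beta_wa'\rangle\qquad\text{on }H^d(M;\Z_2).
$$

Define $v\in H^d(M;\Z_2)$ by $\langle vc\rangle=\langle Sq^dc\rangle$ for all
$c\in H^{d+1}(M;\Z_2)$. Then
$$
b_w(v,a)=\langle Sq^dSq^1a+wa^2+w^2Sq^{d-1}a\rangle.
$$
The last term is $Sq^1(w^2Sq^{d-2}a)$ and contributes nothing. Moreover,
$\langle Sq^dSq^1a\rangle=\langle a\,Sq^1a\rangle$. Indeed, this identity holds
on closed oriented $(2d+1)$-manifolds with $d$ even \cite{LMP}, and an odd
multiple of $\xi$ is represented by such a manifold \cite[Section 15]{CF}.
Thus $b_w(v,a)=b_w(a,a)$ for all $a$. For a symmetric form over $\Z_2$ this
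implies that the rank is congruent to $b_w(v,v)$. Therefore
$$
t_w\equiv\langle v\,Sq^1v\rangle+\langle wv^2\rangle\pmod 2,
$$
and by (\ref{eq:semi}) we get $\chi_w+\chi_0\equiv\langle wv^2\rangle$, which
is linear in $w$.

On the other hand, $H^i(M;\Q^w)$ is a summand of $H^i(\widetilde L;\Q)$, which
vanishes for $0<i\leq d$. So $\chi_0=1$, and $\chi_w=0$ for $w\neq0$. But a
linear function on $\Z_2\times\Z_2$ cannot equal $1$ on all three nonzero
elements.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:monotone}]
By Propositions \ref{pro:three} and \ref{pro:duality}\,(2), only the
solvability of $\pi'$ remains to be shown. By Lemma \ref{lem:Klein}, each
$2$-subgroup $S$ of $\pi'$ is cyclic or generalized quaternion, so the only
primes that can divide $|{\rm Aut}(S)|$ are $2$ and $3$. As $3\nmid|\pi'|$, the
normalizer of $S$ modulo its centralizer is a $2$-group. By Frobenius' normal
complement theorem \cite[Chapter 7]{Gorenstein}, $\pi'$ has a normal subgroup
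of odd order whose index is a power of $2$. Groups of odd order are solvable
\cite{FT}, and hence so is $\pi'$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
By the first part of Theorem \ref{thm:Iriyeh}, Theorem \ref{thm:monotone}
applies with $k=(n+1)/3$. Together with (\ref{eq:models}) it gives the list of
dimensions and (2).

Suppose that $\pi'$ is nontrivial. It is solvable of order prime to $3$, so
$H^1(L';\Z_\ell)\neq0$ for some prime $\ell\neq3$. By Proposition
\ref{pro:duality}\,(2) we get $H^1(L;\Z_\ell)\neq0$, contrary to
$3H_1(L;\Z)=0$. This proves (1).

In (3), the algebra $H^*(L;\Z_\ell)\cong H^*(L';\Z_\ell)$ vanishes in degrees
$1\leq i\leq k/2$. By Proposition \ref{pro:duality}\,(1) it vanishes for
$0<i<2k-1$, except in degree $k$, where it is one-dimensional. By Poincar\'e
duality it is $\wedge_{\Z_\ell}(x_k,x_{2k-1})$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:main}]
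Here $L$ is orientable, but is not assumed to be spin. Assertion (2) is
immediate from Theorem \ref{thm:main}.

For (1), suppose first that $n\geq8$. Then $H^2(L;\Z_2)=0$, by Theorem
\ref{thm:Iriyeh}\,(2) if $n=8$ and by hypothesis if $n\geq11$. So $L$ is spin,
and Theorem \ref{thm:main} applies with $\ell=2$. If $n=5$, then by Theorem
\ref{thm:Iriyeh}\,(1) both algebras are one-dimensional in degrees $0,2,3,5$
and zero otherwise, and Poincar\'e duality determines the product.

In (3), $L$ is spin as just seen, so $\pi_1(L)\cong\Z_3$ and $\widetilde L=L'$.
The hypothesis of Theorem \ref{thm:main}\,(3) is empty for $n=8$. With Theorem
\ref{thm:main}\,(2) and Proposition \ref{pro:duality}\,(2), we obtain
$H^*(\widetilde L;\Z_\ell)\cong\wedge_{\Z_\ell}(x_3,x_5)$ for every prime
$\ell$. Hence $H^*(\widetilde L;\Z)$ is torsion-free, and by Poincar\'e duality
it is $\wedge_\Z(x_3,x_5)$.
\end{pf}

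\section{Concluding remarks}

The spin condition is needed to orient the moduli spaces, without which a count
modulo three is not defined. It cannot simply be dropped, since $L_5$ has
$k=2$. We have not excluded non-spin examples in dimensions $n\geq11$.

For $n=14$ and $26$ we also have not excluded torsion in $H^*(\widetilde L;\Z)$
at primes other than $3$. The proof of Proposition \ref{pro:three} does exclude
it at every prime which does not divide $\kappa$.

\smallskip

\noindent
{\bf Question.}
Is $n=5$ the only dimension in which $\CP^n$ contains a non-spin Lagrangian
submanifold with $3H_1(L;\Z)=0$? In the spin case, is $\kappa$ always $\pm1$?

\end{document}
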